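\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\dd}{\,\mathrm d}

\title{\textbf{A Multidimensional Density Finite Sums Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a common extension of the multidimensional Szemer\'edi theorem and the density finite sums theorem. Given $k\in\N$ and finitely many integer matrices $L$ that do not have the eigenvalue $-1$, every subset of $\Z^d$ with positive upper Banach density has a shift containing all sums of at most $k$ distinct terms of some infinite sequence $(b_n)$, together with all the vectors $Lb_i+b_j$ with $i<j$. In every countably infinite abelian group, we determine exactly which families of endomorphisms give density regular patterns $Lb_i+b_j$. We also show that arbitrary coefficients cannot be attached to the longer sums, even in $\Z$. The main tool is a rigidity property of the Furstenberg joining of commuting transformations.
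\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Infinite patterns in several dimensions}

A subset $A$ of a countable abelian group has \emph{positive upper Banach density} if $\limsup_N|A\cap\Phi_N|/|\Phi_N|>0$ for some F\o lner sequence $(\Phi_N)$. Szemer\'edi~\cite{Sz} proved that such a subset of $\Z$ contains arbitrarily long arithmetic progressions. Furstenberg and Katznelson~\cite{FK78} proved that such a subset of $\Z^d$ contains a homothetic copy of every finite set. In dynamical terms, the second theorem replaces the powers of one transformation by arbitrary commuting transformations.

The corresponding theory of infinite patterns began with questions of Erd\H{o}s, answered in~\cite{MRR,KMRR2}. Its central result is the density finite sums theorem of Kra, Moreira, Richter and Robertson~\cite{KMRR}: for every $k$, a set of positive upper Banach density in $\N$ has a shift containing all sums of at most $k$ distinct elements of an infinite set. The same authors asked in~\cite[Section~3.3]{Survey} for an infinite form of Szemer\'edi's theorem, with patterns $\ell b_i+b_j$ for $i<j$ and $0\le\ell\le k$, and more generally which ordered sums can be found simultaneously. In the integers, such sums were studied by Kousek~\cite{Kousek} and Hern\'andez~\cite{Hern}. The density finite sums theorem was extended to abelian groups by Charamaras and Mountakis~\cite{CM} for $k=2$, by Ackelsberg and Jamneshan~\cite{AJ} for $k=3$, and by Ackelsberg, Jamneshan and Shalom~\cite{AJS} for all $k$.

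In all of this work the coefficients are scalars, and so the patterns do not include even a corner $\{x,x+(n,0),x+(0,n)\}$. Our main theorem is an infinite counterpart of the theorem of Furstenberg and Katznelson.

\begin{theorem}\label{thm:Zd}
Let $d,k\in\N$ and let $\cL$ be a finite set of $d\times d$ integer matrices, none of which has the eigenvalue $-1$. If $A\subset\Z^d$ has positive upper Banach density, then there are $t\in\Z^d$ and distinct $b_1,b_2,\ldots\in\Z^d$ such that $A-t$ contains both
\begin{equation}\label{eq:sums}
\{b_{i_1}+\dots+b_{i_m}:1\le m\le k,\ i_1<\dots<i_m\}
\end{equation}
and
\begin{equation}\label{eq:pairs}
\{Lb_i+b_j:L\in\cL,\ i<j\}.
\end{equation}
\end{theorem}

For example, take the maps $b\mapsto b^{(p)}v$, where $b^{(p)}$ is a coordinate of $b$ and $v\in\{0,\dots,r\}^d$. Then, whenever $i<j$ and $n$ is a coordinate of $b_i$, the whole grid $t+b_j+n\{0,\dots,r\}^d$ lies in $A$. A single infinite sequence thus supplies both the base points and the spacings of the grids. This contains the multidimensional Szemer\'edi theorem, although it gives no new proof, since we use multiple recurrence. The case $d=1$ of Theorem~\ref{thm:Zd} is stated in~\cite{Hern}.

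The argument works in any countably infinite abelian group $\Gamma$. Call an endomorphism of $\Gamma$ \emph{nonsingular} if its image has finite index, and identify an integer with multiplication by that integer. A finite set $\cL$ of endomorphisms is \emph{$k$-admissible} if it contains $0,1,\dots,k-1$ and
\begin{equation}\label{eq:admissible}
1+L\quad\text{and}\quad 1-mL\quad\text{are nonsingular for all }L\in\cL\text{ and }2\le m\le k-1.
\end{equation}
For $k\le2$ only the condition on $1+L$ is imposed. The elements of $\cL$ need not commute, and their differences may be singular.

\begin{theorem}\label{thm:groups}
Let $\cL$ be $k$-admissible and let $A\subset\Gamma$ have positive upper Banach density. There are $t\in\Gamma$ and distinct $b_1,b_2,\ldots\in\Gamma$ such that $A-t$ contains~\eqref{eq:sums} and~\eqref{eq:pairs}.
\end{theorem}

Theorem~\ref{thm:Zd} follows by adjoining $0,\dots,k-1$ to $\cL$, because $\det(1-mL)\equiv1\pmod m$ for an integer matrix $L$. In other groups the second condition in~\eqref{eq:admissible} is a restriction, so Theorem~\ref{thm:groups} does not recover every case of~\cite[Theorem~A]{AJS}. For the patterns~\eqref{eq:pairs} alone it leads to a complete answer.

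\begin{theorem}\label{thm:iff}
For a finite set $\cL$ of endomorphisms of a countably infinite abelian group $\Gamma$, the following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item Every $A\subset\Gamma$ of positive upper Banach density has a shift containing~\eqref{eq:pairs} for some sequence of distinct elements $b_1,b_2,\dots$.
\item The endomorphism $1+L$ is nonsingular for every $L\in\cL$.
\end{enumerate}
\end{theorem}

It is tempting to merge~\eqref{eq:sums} and~\eqref{eq:pairs} by allowing a coefficient on the first term of each sum. This is impossible, even in one dimension and with nonnegative coefficients.

\begin{theorem}\label{thm:counter}
There is a set $A\subset\N$ of positive upper Banach density such that, for no $t\in\Z$ and no sequence of distinct integers $(b_n)$, does $A-t$ contain
\begin{equation}\label{eq:long}
\{\ell b_{i_0}+b_{i_1}+\dots+b_{i_m}:0\le\ell\le4,\ 1\le m\le3,\ i_0<i_1<\dots<i_m\}.
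\end{equation}
\end{theorem}

The forms in~\eqref{eq:long} have the same leading coefficient and no vanishing partial sums of coefficients. As we understand it, the classification announced in~\cite{Hern} asserts that these two conditions suffice, and in that case it needs to be amended for longer forms. We use no result from that paper, and we do not attempt to classify longer forms here.

Following~\cite{KMRR}, we deduce Theorem~\ref{thm:groups} from a statement about orbits.

\begin{theorem}\label{thm:dyn}
Let $\cL$ be $k$-admissible. Let $T$ be an action of $\Gamma$ by homeomorphisms of a compact metric space $X$, let $a\in X$, and let $\mu$ be an ergodic invariant probability measure on the orbit closure of $a$. For every open set $E$ with $\mu(E)>0$, there are $t\in\Gamma$, points $v_L\in T^{-t}E$ for $L\in\cL$, and distinct $c_1,c_2,\ldots\in\Gamma$ such that
\begin{equation}\label{eq:config}
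T^{c_n}a\to v_0,\qquad T^{c_n}v_{j-1}\to v_j\quad(1\le j\le k-1),\qquad T^{Lc_n}v_0\to v_L\quad(L\in\cL).
\end{equation}
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm:dyn}}

The proof in~\cite{KMRR} uses an explicit measure whose coordinates are independent over a pronilfactor. No such measure can work here. If $L-L'$ is singular, then $T^{Lb}x$ and $T^{L'b}x$ agree on the factor of $(L-L')\Gamma$-invariant sets, which can be large and weakly mixing. We therefore do not try to describe the joint distribution of the points $v_L$. We show instead that it is enough to control each of them separately.

Let $\lambda$ be the Furstenberg joining, that is, the limiting distribution of $(T^{Lb}x)_{L\in\cL}$. Call a measure \emph{tame} if it is a limit of measures that are absolutely continuous with respect to $\lambda$ and whose marginals are bounded by a fixed multiple of $\mu$. A tame measure may be singular with respect to $\lambda$. We prove two things.
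\begin{enumerate}[label=(\roman*)]
\item Every nonzero tame measure has a shift, of a kind compatible with~\eqref{eq:config}, that gives positive mass to $E^{\cL}$.
\item Some nonzero tame measure is concentrated on the solutions of~\eqref{eq:config}.
\end{enumerate}
Statement~(i) is proved in Section~\ref{sec:rigid} with Austin's sated extensions~\cite{Au10,Au15}. Statement~(ii) is proved in Section~\ref{sec:construct}. There we start from a variant of the measure of~\cite{KMRR}, adjoin the points $T^{Lb}v_0$ as further coordinates, and reweight so that~\eqref{eq:config} holds with increasing accuracy while the marginals stay bounded. Section~\ref{sec:obstructions} completes the proof of Theorem~\ref{thm:iff} and proves Theorem~\ref{thm:counter}.

\section{Reduction to two statements about measures}\label{sec:reduction}

Until the end of Section~\ref{sec:construct}, the group $\Gamma$ and the $k$-admissible set $\cL$ are fixed. Note that the integers $1,\dots,k$ are nonsingular. A \emph{system} is an action of a countable abelian group by homeomorphisms of a compact metric space, together with an invariant Borel probability measure. Functions are real valued, and limits of measures are weak* limits.

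The following extends the Erd\H{o}s progressions of~\cite{KMRR2,KMRR}.

\begin{definition}
Given $a\in X$, a point $v\in X^{\cL}$ is an \emph{Erd\H{o}s configuration} if~\eqref{eq:config} holds for some sequence of distinct elements $c_n\in\Gamma$.
\end{definition}

For $s\in\Gamma$ write $R^sv=(T^{(1+L)s}v_L)_{L\in\cL}$. Replacing $c_n$ by $c_n+s$ shows that $R^s$ preserves the set of Erd\H{o}s configurations.

\begin{proof}[Proof that Theorem~\ref{thm:dyn} implies Theorem~\ref{thm:groups}]
Let $X$ be the orbit closure of $a=1_A$ under the shift on $\{0,1\}^\Gamma$, and let $E=\{x\in X:x(0)=1\}$. Then $A=\{g:T^ga\in E\}$. Averaging along a F\o lner sequence and passing to an ergodic component gives an ergodic measure $\mu$ with $\mu(E)>0$. Take $t$, $v$ and $(c_n)$ from Theorem~\ref{thm:dyn}, and put $U=T^{-t}E$.

Write $b_F=\sum_{i\in F}b_i$. We choose $b_1,b_2,\dots$ so that, after $n$ steps,
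\[
T^{b_F}v_j\in U\quad(F\subset\{1,\dots,n\},\ |F|+j\le k-1),\qquad T^{Lb_i}v_0\in U\quad(i\le n,\ L\in\cL).
\]
This holds for $n=0$. If it holds for $n$, let $b_{n+1}$ be a sufficiently late term of $(c_N)$. Since $U$ is open, the second and third limits in~\eqref{eq:config} give the same conditions for $n+1$. The first limit gives $T^{b_F+b_{n+1}}a\in U$ for $F\subset\{1,\dots,n\}$ with $|F|\le k-1$, and $T^{Lb_i+b_{n+1}}a\in U$ for $i\le n$. Hence $A-t$ contains~\eqref{eq:sums} and~\eqref{eq:pairs}.
\end{proof}

We use two standard facts repeatedly.

\begin{lemma}\label{lem:dom}
Let $\nu_n\to\nu$ be finite measures on a finite product of compact metric spaces. Suppose that, for each $i$ in a set $I$ of coordinates, the $i$-th marginals of the $\nu_n$ are bounded by one finite measure. Then
\[
\int F(y)\prod_{i\in I}f_i(y_i)\dd\nu_n\longrightarrow\int F(y)\prod_{i\in I}f_i(y_i)\dd\nu
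\]
whenever $F$ is continuous and the $f_i$ are bounded and Borel.
\end{lemma}

\begin{proof}
The marginals of $\nu$ obey the same bounds. Approximate each $f_i$, in $L^1$ of the dominating measure, by continuous functions bounded by $\sup|f_i|$.
\end{proof}

The second fact is a well known consequence of the IP Szemer\'edi theorem.

\begin{theorem}[Furstenberg and Katznelson~\cite{FK85}]\label{thm:FK}
Let $S_1,\dots,S_r$ be commuting measure preserving actions of a countable abelian group $G$ on a probability space $(Y,\nu)$, and let $\nu(D)>0$. For some $c>0$, the set
\[
\{g\in G:\nu(D\cap S_1^{-g}D\cap\dots\cap S_r^{-g}D)>c\}
\]
is syndetic, meaning that finitely many of its translates cover $G$.
\end{theorem}

Recall that a syndetic set has positive lower density along every F\o lner sequence.

\begin{definition}
Let $(X,\mu,T)$ be a $\Gamma$-system. A \emph{Furstenberg joining} is a measure on $X^{\cL}$ of the form
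\[
\lambda=\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{b\in\Phi_N}\int_X\delta_{(T^{Lb}x)_{L\in\cL}}\dd\mu(x),
\]
where $\Phi$ is a F\o lner sequence along which the limit exists. A finite measure $\tau$ on $X^{\cL}$ is \emph{tame} if there are a Furstenberg joining $\lambda$, a constant $M$, and measures $\tau_n\ll\lambda$ such that $\tau_n\to\tau$ and each one-coordinate marginal of each $\tau_n$ is at most $M\mu$.
\end{definition}

\begin{theorem}\label{thm:rigid}
Let $(X,\mu,T)$ be an ergodic $\Gamma$-system, let $\tau$ be a nonzero tame measure, and let $\mu(E)>0$. There are $t,s\in\Gamma$ such that
\[
\tau\bigl(\{v:R^sv\in(T^{-t}E)^{\cL}\}\bigr)>0.
\]
\end{theorem}

\begin{theorem}\label{thm:exists}
In the setting of Theorem~\ref{thm:dyn}, there is a nonzero tame measure $\tau$ such that $\tau$-almost every point is an Erd\H{o}s configuration.
\end{theorem}

\begin{proof}[Proof that Theorems~\ref{thm:rigid} and~\ref{thm:exists} imply Theorem~\ref{thm:dyn}]
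Together they give an Erd\H{o}s configuration $v$ with $R^sv\in(T^{-t}E)^{\cL}$. The point $R^sv$ is again an Erd\H{o}s configuration.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

We show that averaging a tame probability measure over $t$ and $s$ recovers the Furstenberg joining. To do so, we pass to an extension in which that joining is characterized by conditions that survive limits.

Enumerate $\cL=\{L_1,\dots,L_r\}$ and let $G=\Gamma^r$. An action of $G$ consists of $r$ commuting actions $S_1,\dots,S_r$ of $\Gamma$. We make $X$ a $G$-system by setting $S_i^s=T^{(1+L_i)s}$. It is ergodic because $0\in\cL$. In any $G$-system, let $\cI_{ij}$ be the $\sigma$-algebra of sets invariant under $S_i^sS_j^{-s}$ for all $s$, and put $\mathcal J_i=\bigvee_{j<i}\cI_{ij}$.

\begin{theorem}[Austin~\cite{Au10,Au15}]\label{thm:sated}
Every $G$-system has an extension $(\tilde X,\tilde\mu)$ that is \emph{sated} in the following sense. For every further extension $q\colon Y\to\tilde X$, every $f\in L^2(\tilde\mu)$ and every $2\le i\le r$,
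\[
\E\bigl(f\circ q\mid\mathcal J_i(Y)\bigr)=\E\bigl(f\mid\mathcal J_i(\tilde X)\bigr)\circ q.
\]
\end{theorem}

This is the existence of multiply sated extensions, applied to joins of classes of systems on which a subgroup acts trivially. Fix such an extension $p\colon\tilde X\to X$, in a compact metric model for which the action and $p$ are continuous.

The group $G\times\Gamma$ acts on $\tilde X^r$, with $G$ acting diagonally and $s\in\Gamma$ acting by $\tilde R^s=S_1^s\times\dots\times S_r^s$. Call a measure on $\tilde X^r$, with marginals bounded by a multiple of $\tilde\mu$, \emph{consistent} if $g(y_i)=g(y_j)$ almost everywhere for all $i,j$ and all bounded $\cI_{ij}$-measurable $g$. Consistency is preserved by the action of $G\times\Gamma$, since translates of $g$ are again $\cI_{ij}$-measurable and $g\circ S_i^s=g\circ S_j^s$. By Lemma~\ref{lem:dom}, applied to $(g(y_i)-g(y_j))^2$, it is also preserved by limits with uniformly bounded marginals.

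The next lemma applies Austin's elimination argument for multiple averages~\cite{Au10} to an arbitrary invariant measure.

\begin{lemma}\label{lem:unique}
There is at most one consistent $(G\times\Gamma)$-invariant probability measure on $\tilde X^r$ with all marginals equal to $\tilde\mu$.
\end{lemma}

\begin{proof}
Let $\nu$ be such a measure. We show by induction on $i$ that the integrals $\int\prod_{j\le i}f_j(y_j)\dd\nu$, for bounded $f_j$, do not depend on $\nu$. This is clear for $i=1$.

For $i\ge2$, make $(\tilde X^r,\nu)$ a $G$-system by letting the $i$-th copy of $\Gamma$ act by $\tilde R$ and the $j$-th copy act by $S_j\times\dots\times S_j$ for $j\ne i$. The $i$-th coordinate is then a factor map onto $\tilde X$. On the $j$-th coordinate, the $i$-th and $j$-th copies of $\Gamma$ both act by $S_j$. Thus $\prod_{j<i}f_j(y_j)$ is $\mathcal J_i$-measurable in this system. By satedness, we may replace $f_i$ by $\E(f_i\mid\mathcal J_i)$ in the integral.

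That function is a limit in $L^2(\tilde\mu)$ of finite sums of products $\prod_{j<i}g_j$, with $g_j$ bounded and $\cI_{ij}$-measurable. The approximation does not depend on $\nu$. For each such product, consistency gives
\[
\int\prod_{j<i}f_j(y_j)g_j(y_i)\dd\nu=\int\prod_{j<i}(f_jg_j)(y_j)\dd\nu,
\]
and the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We may assume that $\tau$ is a probability measure. Let $\lambda$, $\Phi$, $M$ and $\tau_n=\rho_n\lambda$ be as in the definition of tameness. Let $\tilde\lambda_b$ be the distribution of $(S_i^by)_{i\le r}$ when $y$ has distribution $\tilde\mu$, and let $\tilde\lambda$ be a limit point of the averages of $\tilde\lambda_b$ over $b\in\Phi_N$. It is consistent and invariant, with marginals $\tilde\mu$. Writing $\mathbf p=p\times\dots\times p$, we have $\mathbf p_*\tilde\lambda=\lambda$, because $T^b$ preserves $\mu$.

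The lift has one further property. For continuous $F$ on $X^r$ and bounded $f$ on $\tilde X$,
\begin{equation}\label{eq:lift}
\int F(\mathbf py)\,f(y_i)\dd\tilde\lambda=\int F(\mathbf py)\,\E(f\mid X)(py_i)\dd\tilde\lambda.
\end{equation}
Indeed, this holds for each $\tilde\lambda_b$, under which $\mathbf py$ is a function of $py_i$. It passes to the limit by Lemma~\ref{lem:dom}, and then extends to all $F\in L^1(\lambda)$.

Let $\mathcal K$ be the set of consistent measures all of whose marginals have the form $(h\circ p)\tilde\mu$ with $0\le h\le M$. This set is convex and invariant under $G\times\Gamma$. It is compact, by Lemma~\ref{lem:dom} and the weak compactness of $\{h:0\le h\le M\}$ in $L^2(\mu)$. By~\eqref{eq:lift}, it contains the measures $(\rho_n\circ\mathbf p)\tilde\lambda$. It therefore contains a measure $\tilde\tau$ with $\mathbf p_*\tilde\tau=\tau$.

Average $\tilde\tau$ along a F\o lner sequence in $G\times\Gamma$ and let $\nu\in\mathcal K$ be a limit point. The densities of its marginals are invariant functions on the ergodic system $X$, so the marginals equal $\tilde\mu$. Lemma~\ref{lem:unique} gives $\nu=\tilde\lambda$. Projecting to $X^r$, we see that $\lambda$ is a limit of averages of measures of the form $((T^t\times\dots\times T^t)R^s)_*\tau$, all with marginals at most $M\mu$. By Theorem~\ref{thm:FK} and Lemma~\ref{lem:dom}, $\lambda(E^r)>0$. By Lemma~\ref{lem:dom} once more, one of these measures gives positive mass to $E^r$.
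\end{proof}

The F\o lner sequence in the last paragraph is arbitrary. In particular, when $\Gamma=\Z$ one can take $t\ge0$, as in~\cite{KMRR}.

\section{Proof of Theorem~\ref{thm:exists}}\label{sec:construct}

\subsection{Factors of finite order}

For a measure preserving action $S$ of a countable abelian group $G$, write $\Delta_gF=F\cdot(F\circ S^g)$, and let $\E_{g\in H}$ denote an invariant mean on a subgroup $H$. The Host--Kra seminorms~\cite{HK05} are given by
\[
\|F\|_{U^j}^{2^j}=\E_{g_1\in G}\cdots\E_{g_j\in G}\int\Delta_{g_j}\cdots\Delta_{g_1}F.
\]
They do not depend on the choice of means, and conditional expectation onto a factor does not increase them.

A minimal topological $G$-system has \emph{order $j$} if a tuple $(x,y,\dots,y)$ can be a limit of cubes $(S^{\epsilon\cdot g}x')_{\epsilon\in\{0,1\}^{j+1}}$, with $g\in G^{j+1}$, only when $x=y$. Such systems are distal~\cite{GGY}. We need the following results.

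\begin{theorem}\label{thm:structure}
Let $G$ be a countable abelian group and let $j\in\N$.
\begin{enumerate}[label=(\roman*),nosep]
\item Every ergodic $G$-system has a measurable factor $Z_j$ such that $\E(f\mid Z_j)=0$ if and only if $\|f\|_{U^{j+1}}=0$. It has a model that is a minimal system of order $j$.
\item A minimal $G$-system of order $j$ has a unique invariant probability measure, and $\|\cdot\|_{U^{j+1}}$ is a norm on $L^\infty$ of that measure.
\end{enumerate}
\end{theorem}

The model in~(i) is due to Candela and Szegedy~\cite{CS}; see also~\cite{AJS}. Part~(ii) is~\cite[Theorem~D and Section~2]{AJS}. For $G=\Z^d$ these systems are inverse limits of nilsystems, and the results go back to~\cite{HK05,Gr,Le}.

Let $(X,\mu,T)$ and $a$ be as in Theorem~\ref{thm:dyn}. Let $\pi\colon X\to\prod_jZ_j$ be the joint factor map, let $m_Z=\pi_*\mu$, and let $Z$ be the support of $m_Z$.

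Suppose that a countable abelian group $G$ acts on a finite power of $\prod_jZ_j$, through a homomorphism $G\to\Gamma$ in each coordinate. The projection of an orbit closure to the first $j$ levels is transitive and distal, hence minimal. It has order $j$, because cubes project to cubes in each coordinate. Consequently
\begin{equation}\label{eq:ue}
\parbox{0.82\textwidth}{every such orbit closure is an inverse limit of minimal systems of finite order, and is uniquely ergodic.}
\end{equation}
This applies to $Z$ itself, which is an orbit closure because $m_Z$ is ergodic.

The next reduction follows Host and Kra~\cite{HK09}.

\begin{lemma}\label{lem:generic}
In proving Theorem~\ref{thm:exists}, we may assume that $\pi\colon X\to Z$ is continuous and that $a$ is generic for $\mu$ along some F\o lner sequence $\Phi$.
\end{lemma}

\begin{proof}
Let $\mu'$ be the image of $\mu$ under $x\mapsto(x,\pi x)$. By the mean ergodic theorem, some $(x_0,z_0)\in X\times Z$, with $x_0$ in the orbit closure of $a$, is generic for $\mu'$ along a F\o lner sequence. Write $x_0$ as the limit of $T^ga$ along an ultrafilter. Since $Z$ is distal, its enveloping semigroup is a group, so the limit of $T^g$ along this ultrafilter is a bijection of $Z$. Hence $(x_0,z_0)$ lies in the orbit closure of $(a,z)$ for some $z\in Z$. After translating the F\o lner sets, $(a,z)$ is generic for $\mu'$.

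Replace $(X,\mu,a)$ by $(X\times Z,\mu',(a,z))$. The new system is measurably isomorphic to the old one. The projection to $X$ sends Erd\H{o}s configurations to Erd\H{o}s configurations and tame measures to tame measures.
\end{proof}

From now on we make these assumptions. Put $z=\pi(a)$, and let $\mu=\int\mu_w\dd m_Z(w)$ be the disintegration over $Z$.

\begin{lemma}\label{lem:CS}
Let a countable abelian group $G$ act on a probability space $(\Omega,\bP)$, preserving $\bP$. Let $q\colon\Omega\to X$ satisfy $q(g\omega)=T^{\chi(g)}q(\omega)$ for a homomorphism $\chi\colon G\to\Gamma$, and suppose that $q_*\bP$ is bounded by a multiple of $\mu$. Let $H_1,\dots,H_r$, with $r\ge1$, be subgroups such that each $\chi(H_i)$ has finite index, and let $g_i$ be bounded and $H_i$-invariant. If $f\in L^\infty(\mu)$ and $\E(f\mid Z)=0$, then
\[
F=(f\circ q)\,g_1\cdots g_r
\]
is orthogonal to every factor of $\Omega$ that is an inverse limit of minimal systems of finite order.
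\end{lemma}

\begin{proof}
Assume that all the functions are bounded by $1$. If $g$ is $H$-invariant and $|g|\le1$, the Cauchy--Schwarz inequality and the mean ergodic theorem give
\begin{equation}\label{eq:CS}
\Bigl|\int F'g\Bigr|^2\le\E_{h\in H}\int\Delta_hF'
\end{equation}
for every bounded $F'$. The operators $\Delta_h$ respect products and preserve $H_i$-invariance. We can therefore expand $\|F\|_{U^j}^{2^j}$ and apply~\eqref{eq:CS} $r$ times to remove the $g_i$. An invariant mean on a subgroup of finite index in $\Gamma$ is bounded by a multiple of an invariant mean on $\Gamma$. With $\nu=q_*\bP$ and $n=j+r$, we obtain
\[
\|F\|_{U^j}^{2^{n}}\le C_1\,\E_{h_1\in\Gamma}\cdots\E_{h_n\in\Gamma}\Bigl|\int\Delta_{h_n}\cdots\Delta_{h_1}f\dd\nu\Bigr|
\]
for some constant $C_1$. The density of $\nu$ is bounded and invariant under the finite index subgroup $\chi(G)$. Apply~\eqref{eq:CS} in $(X,\mu)$ once to remove this density, and once more, with $g=1$ and $H=\Gamma$, to remove the absolute value. This gives
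\[
\|F\|_{U^j}^{2^{n+2}}\le C_2\|f\|_{U^{n+2}}^{2^{n+2}}=0.
\]
So all the seminorms of $F$ vanish, as do those of its conditional expectation on any factor. The claim follows from Theorem~\ref{thm:structure}(ii).
\end{proof}

\subsection{The measures $\sigma$ and $\bP$}

Let $\xi$ be the unique $R$-invariant measure on the $R$-orbit closure of $(z,\dots,z)\in Z^{\cL}$. Let $C$ be the largest index of the subgroups $(1+L)\Gamma$. The $L$-th marginal of $\xi$ is invariant under $(1+L)\Gamma$. Its average over coset representatives is $m_Z$ by unique ergodicity, so this marginal is at most $Cm_Z$. For $L=0$ it equals $m_Z$.

Define a measure $\sigma$ on $Y=Z^{\cL}\times X^k$ as the distribution of $y=(w,x_0,\dots,x_{k-1})$, where $w$ has distribution $\xi$ and, given $w$, the $x_j$ are independent with distributions $\mu_{w_j}$. This is a variant of the measure in~\cite[Section~4]{KMRR}. Each $x_j$ has distribution at most $C\mu$, and $x_0$ has distribution $\mu$.

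Put $J=\{0,\dots,k-1\}\setminus\{1\}$. For $b\in\Gamma$ and $y\in Y$, define $(u,v)=\Xi(b,y)\in X^J\times X^{\cL}$ by
\[
u_0=T^ba,\qquad u_j=T^bx_{j-1}\quad(2\le j\le k-1),\qquad v_L=T^{Lb}x_0\quad(L\in\cL).
\]
The index $1$ is left out of $J$ because $T^bx_0$ already appears as $v_1$ when $k\ge2$. Let $\bP_b$ be the distribution of $(y,\Xi(b,y))$. After passing to a subsequence of $\Phi$, the limit
\[
\bP=\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{b\in\Phi_N}\bP_b
\]
exists. Under $\bP$, the distribution of $y$ is $\sigma$, that of $v$ is a Furstenberg joining $\lambda$, and $v_0=x_0$. Every $X$-valued coordinate has distribution at most $C\mu$ under $\bP$ and under each $\bP_b$.

The measure $\bP$ is invariant under the action of $\Gamma^2$ in which $(b,s)$ shifts the coordinates by the following elements of $\Gamma$:
\begin{equation}\label{eq:forms}
w_L:\ (1+L)s,\qquad x_j:\ (1+j)s,\qquad u_j:\ b+js,\qquad v_L:\ Lb+s.
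\end{equation}
Invariance in $b$ comes from the F\o lner property, and invariance in $s$ from that of $\xi$. Let
\[
\zeta=\bigl(w,(\pi u_j)_{j\in J},(\pi v_L)_{L\in\cL}\bigr),
\]
and let $\eta$ be its distribution under $\bP$. Under each $\bP_b$, the point $\zeta$ lies almost surely in the $\Gamma^2$-orbit closure of $(z,\dots,z)$. By~\eqref{eq:ue}, $\eta$ is the unique invariant measure on that orbit closure.

Say that an $X$-valued coordinate $q$ is \emph{free over} a list of other coordinates if its conditional distribution under $\bP$, given $\zeta$ and those coordinates, is $\mu_{\pi q}$.

\begin{lemma}\label{lem:free}
\begin{enumerate}[label=(\roman*),nosep]
\item Each $u_j$ is free over all the other coordinates.
\item For $1\le j\le k-1$, the coordinate $v_j$ is free over $y$ and the $v_i$ with $0\le i\le k-1$ and $i\ne j$.
\item For $1\le j\le k-1$, the coordinate $x_j$ is free over $v$ and the $x_i$ with $i\ne j$.
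\item Each $v_L$ is free over the empty list.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we must show that, when $\E(f\mid Z)=0$, the function $f(q)$ is orthogonal to the functions of $\zeta$ and the listed coordinates.

By~\eqref{eq:forms}, the coordinates $y$, $u_i$ and $v_L$ are fixed by the subgroups $\{(b,0)\}$, $\{(-is,s)\}$ and $\{(b,-Lb)\}$, respectively. These subgroups move $u_j$ through $\Gamma$, $(j-i)\Gamma$ and $(1-jL)\Gamma$. For $j\in J$ and $i\ne j$, all three have finite index by admissibility. Lemma~\ref{lem:CS}, applied with the factor generated by $\zeta$, gives~(i). The subgroups fixing $y$ and $v_i$ move $v_j$ through $j\Gamma$ and $(j-i)\Gamma$, and~(ii) follows in the same way.

Under $\bP_b$, the point $\zeta$ is a function of $w$ and the point $v$ is a function of $x_0$. So~(iii) and~(iv) hold for $\bP_b$, by the definition of $\sigma$ and the equivariance of $w\mapsto\mu_w$. They pass to $\bP$ by Lemma~\ref{lem:dom}.
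\end{proof}

We make no claim about the joint conditional distribution of all the $v_L$.

\subsection{A weight on the structured coordinates}

Write $\zeta=(w,z_1,\dots,z_r)$. Associate with $z_i$ the pair of endomorphisms $(\theta_i,L_i)$ that equals $(1,j)$ if $z_i=\pi u_j$ and $(L,L)$ if $z_i=\pi v_L$. We want to bring each $z_i$ close to $w_{L_i}$. The change of variables and the use of recurrence in the next lemma are adapted from~\cite[Section~6]{KMRR}.

\begin{lemma}\label{lem:boxes}
Let $D_L\subset Z$ and $D\subset\prod_{L\in\cL}D_L$ be Borel sets with $\xi(D)>0$. Then
\[
\eta(D\times D_{L_1}\times\dots\times D_{L_r})>0.
\]
\end{lemma}

\begin{proof}
Let $\eta_h$ be the distribution of $(w,(T^{\theta_ih}w_{L_i})_{i\le r})$ when $w$ has distribution $\xi$. If $w=R^s(z,\dots,z)$, then this point is the image of $(z,\dots,z)$ under $(h+s,s)\in\Gamma^2$. Thus $\eta_h$ is supported on the same orbit closure as $\eta$. Every limit point of the averages of $\eta_h$ over $h\in\Phi_N$ is invariant under all $(s,s)$ and all $(h,0)$. By unique ergodicity, these averages converge to $\eta$. By Lemma~\ref{lem:dom}, it suffices to bound $\eta_h(D\times\prod_iD_{L_i})$ from below for a syndetic set of $h$.

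Consider the group
\[
G=\{(h,s_1,\dots,s_r)\in\Gamma^{r+1}:(1+L_i)s_i=\theta_ih\text{ for all }i\}.
\]
Its projection to the first coordinate is $\bigcap_i\theta_i^{-1}((1+L_i)\Gamma)$, which has finite index. By Theorem~\ref{thm:FK}, there is $c>0$ such that $\xi(D\cap\bigcap_iR^{-s_i}D)>c$ on a syndetic subset of $G$. The projection of this subset is syndetic in $\Gamma$. Finally, if $R^{s_i}w\in D$, then $T^{\theta_ih}w_{L_i}=(R^{s_i}w)_{L_i}\in D_{L_i}$.
\end{proof}

Because Lemma~\ref{lem:boxes} holds for all Borel sets, it can be applied exhaustively. Put $M=2Cr|\cL|$, and note that $M$ does not depend on the parameter $\varepsilon$ below.

\begin{lemma}\label{lem:psi}
For every $\varepsilon>0$ there is a nonnegative $\psi\in L^1(\eta)$ with $\int\psi\dd\eta\ge1/2$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $\psi$ vanishes unless $\operatorname{dist}(z_i,w_{L_i})<\varepsilon$ for all $i$;
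\item the $w$-marginal of $\psi\eta$ is at most $\xi$, and each $z_i$-marginal is at most $Mm_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonnegative functions satisfying~(i) and~(ii) have integral at most $1$ and are closed under increasing limits. Hence there is one, $\psi$, that is maximal for the almost everywhere order. Let $g\le1$ be the density of the $w$-marginal of $\psi\eta$ with respect to $\xi$, and let $g_i\le M$ be the density of its $z_i$-marginal with respect to $m_Z$.

Suppose that $\int\psi\dd\eta<1/2$. Then $\xi(g<1)>1/2$. The set $B=\bigcup_i\{g_i=M\}$ satisfies $m_Z(B)\le r/(2M)$, so
\[
\xi(\{w:w_L\in B\text{ for some }L\})\le\frac{Cr|\cL|}{2M}=\frac14.
\]
We can therefore find $\gamma>0$, sets $D_L\subset Z$ of diameter less than $\varepsilon$ on which every $g_i$ is at most $M-\gamma$, and a set $D\subset\prod_LD_L$ of positive $\xi$-measure on which $g\le1-\gamma$.

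The $w$-marginal of $\eta$ is $\xi$ and its $z_i$-marginals are at most $Cm_Z$. So we may add $\gamma/C$ times the indicator of $D\times\prod_iD_{L_i}$ to $\psi$ without violating~(i) or~(ii). By Lemma~\ref{lem:boxes}, this contradicts maximality.
\end{proof}

\subsection{Completing the construction}

We next match the coordinates inside the fibers of $\pi$.

\begin{lemma}\label{lem:W}
For every $\delta>0$ there is a nonnegative $W\in L^1(\bP)$ with $\int W\dd\bP\ge1/4$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item $W$ vanishes unless $\operatorname{dist}(u_j,x_j)<\delta$ for $j\in J$ and $\operatorname{dist}(v_j,x_j)<\delta$ for $1\le j\le k-1$;
\item the $y$-marginal of $W\bP$ is at most $\sigma$;
\item each $v_L$-marginal of $W\bP$ is at most $M\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite Borel partition $\mathcal D$ of $X$ into sets of diameter less than $\delta$, and put $p_D(w)=\mu_w(D)$ for $w\in Z$. Define the symmetric kernel
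\[
\kappa(x,x')=\sum_{D\in\mathcal D}\frac{1_D(x)1_D(x')}{\max\{p_D(\pi x),p_D(\pi x')\}},
\]
where a term with denominator zero is read as zero. For $m_Z$-almost every $w$ and every $x'$,
\begin{equation}\label{eq:sub}
\int\kappa(x,x')\dd\mu_w(x)\le1.
\end{equation}
Take $\psi$ from Lemma~\ref{lem:psi}, with $\varepsilon$ to be chosen, and set
\[
W=\psi(\zeta)\prod_{j\in J}\kappa(u_j,x_j)\prod_{j=1}^{k-1}\kappa(v_j,x_j).
\]
Property~(i) is immediate.

To prove~(ii), let $h\ge0$ be a function of $y$. Integrate out the $u_j$ using Lemma~\ref{lem:free}(i), and then $v_1,\dots,v_{k-1}$ using Lemma~\ref{lem:free}(ii), applying~\eqref{eq:sub} at each step. This gives $\int Wh\dd\bP\le\int\psi(\zeta)h(y)\dd\bP$. By Lemma~\ref{lem:free}(iii) and~(iv), the conditional distribution of $(x_0,\dots,x_{k-1})$ given $\zeta$ is $\prod_j\mu_{w_j}$. Since the $w$-marginal of $\psi\eta$ is at most $\xi$, the last integral is at most $\int h\dd\sigma$.

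To prove~(iii), we use the symmetry of $\kappa$ to integrate in a different order. Let $h\ge0$ be a function on $X$. First integrate out the $u_j$, and then $x_1,\dots,x_{k-1}$ using Lemma~\ref{lem:free}(iii). Together with Lemma~\ref{lem:free}(iv), this gives
\[
\int W\,h(v_L)\dd\bP\le\int\psi(\zeta)\,h(v_L)\dd\bP=\int\psi(\zeta)\,\E(h\mid Z)(\pi v_L)\dd\bP\le M\int h\dd\mu.
\]

It remains to bound the total mass. By the four parts of Lemma~\ref{lem:free}, applied in order, the coordinates appearing in the kernels are independent given $\zeta$, each distributed according to its fiber measure. If $x_j\in D$, then integrating out a coordinate over $z_i$ that is paired with $x_j$ produces the factor $\min\{1,p_D(z_i)/p_D(w_j)\}$. Averaged over $x_j$, this factor falls short of $1$ by at most $\sum_D|p_D(z_i)-p_D(w_j)|$. A product of numbers in $[0,1]$ is at least $1$ minus the sum of their shortfalls. Hence
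\[
\int W\dd\bP\ge\int\psi\dd\eta-\sum_{i=1}^r\sum_{D\in\mathcal D}\int|p_D(z_i)-p_D(w_{L_i})|\,\psi\dd\eta.
\]
Under $\psi\eta$, both $z_i$ and $w_{L_i}$ have distribution at most $Mm_Z$, and they are within $\varepsilon$ of each other. Approximating $p_D$ in $L^1(m_Z)$ by continuous functions shows that the double sum tends to $0$ with $\varepsilon$. So $\int W\dd\bP\ge1/4$ when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
Let $W_n$ be given by Lemma~\ref{lem:W} with $\delta=1/n$. Let $\bQ$ be a limit point of the measures $W_n\bP$, and let $\tau$ be its $v$-marginal. The $v$-marginal of $W_n\bP$ is absolutely continuous with respect to $\lambda$, and its one-coordinate marginals are at most $M\mu$. So $\tau$ is tame, and its mass is at least $1/4$. Moreover, $\bQ$-almost everywhere,
\begin{equation}\label{eq:diag}
u_j=x_j\quad(j\in J),\qquad v_j=x_j\quad(0\le j\le k-1).
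\end{equation}

For an open set $O\subset X^J\times X^{\cL}$, let $Y_O$ be the Borel set of those $y$ for which $\Xi(b,y)\in O$ for only finitely many $b$. By dominated convergence, the averages of $\bP_b(Y_O\times O)$ over $\Phi_N$ tend to $0$. Apply Lemma~\ref{lem:dom} to $1_{Y_O}(y)F(u,v)$, where $F$ is continuous and $0\le F\le1_O$. This shows that $\bP(Y_O\times O)=0$. The same then holds for each $W_n\bP$. The $y$-marginals of these measures are at most $\sigma$, so a second application of Lemma~\ref{lem:dom} gives $\bQ(Y_O\times O)=0$.

Let $O$ range over a countable base. It follows that for $\bQ$-almost every $(y,u,v)$ there are distinct $c_n\in\Gamma$ with $\Xi(c_n,y)\to(u,v)$. In view of~\eqref{eq:diag}, this is exactly~\eqref{eq:config}.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

\subsection{Proof of Theorem~\ref{thm:iff}}

If~(ii) holds, then $\cL\cup\{0\}$ is $1$-admissible and Theorem~\ref{thm:groups} gives~(i). The converse is a form of the example of Straus; see~\cite{Survey} and~\cite{Ack}.

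Suppose that $(1+L)\Gamma$ has infinite index for some $L\in\cL$. The quotient embeds in a countable product of circles. So there are an infinite compact metrizable abelian group $K$ and a homomorphism $\alpha\colon\Gamma\to K$ with dense image such that $\alpha(Lb)=-\alpha(b)$ for all $b$. The countable set $\alpha(\Gamma)$ is Haar null, so it is disjoint from some compact set $F$ of measure greater than $1/2$.

Let $F_n$ be the open $1/n$-neighborhood of $F$. By equidistribution, there is a F\o lner sequence $(\Phi_n)$ such that $\alpha^{-1}(F_n)$ contains at least half of $\Phi_n$. The set
\[
A=\bigcup_n\bigl(\Phi_n\cap\alpha^{-1}(F_n)\bigr)
\]
has positive upper Banach density, and every limit of $\alpha$ along distinct elements of $A$ lies in $F$.

Suppose that $t+Lb_i+b_j\in A$ for all $i<j$. Pass to a subsequence along which $\alpha(b_n)\to\beta$. Letting $j\to\infty$ gives $\alpha(t)-\alpha(b_i)+\beta\in F$. Letting $i\to\infty$ gives $\alpha(t)\in F$, a contradiction.\qed

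\subsection{Proof of Theorem~\ref{thm:counter}}

Lemma~\ref{lem:free}(i) depends on the form $b+js$ not being proportional to any other form in~\eqref{eq:forms}. The pattern~\eqref{eq:long} leads to the forms $\ell b+ms$, which include the proportional pairs $b+s$, $3b+3s$ and $2b+s$, $4b+2s$. We exploit these with a cocycle for which the dilations by $2$ and by $3$ anticommute.

Let $G$ be the group of maps $z\mapsto2^i3^jz+q$, with $i,j\in\Z$ and $q\in\Z[1/6]$, acting on the $5$-adic integers $\Z_5$. Write $i(g)$ and $j(g)$ for the exponents of $g$. The group is solvable, preserves Haar measure, and acts freely outside a countable set. Let $\tilde G$ be the set $G\times\Z/2\Z$ with the group law
\[
(g,e)(g',e')=(gg',\,e+e'+i(g)j(g')).
\]

By the Ornstein--Weiss theorem~\cite{OW}, on a $G$-invariant conull set $\Omega$ the orbits of $G$ are the orbits of a single aperiodic measurable bijection $S$. Label each step from $z$ to $Sz$ by $(g,0)$, where $gz=Sz$. Multiplying labels and their inverses along $S$-orbits assigns to each pair $(z,gz)$ an element $(g,c(g,z))\in\tilde G$. The function $c$ is measurable and satisfies
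\[
c(gg',z)=c(g,g'z)+c(g',z)+i(g)j(g')\qquad(z\in\Omega).
\]
Write $\rho(n,z)$ for $c(g,z)$ when $g$ is translation by $n\in\Z$, and $F_q(z)$ when $g$ is multiplication by $q\in\{2,3\}$. The following identities then hold in $\Z/2\Z$ for all $z\in\Omega$:
\begin{align}
\rho(n+n',z)&=\rho(n,z+n')+\rho(n',z),\label{eq:c1}\\
F_q(z+n)+F_q(z)&=\rho(n,z)+\rho(qn,qz),\label{eq:c2}\\
F_2(3z)+F_2(z)&=F_3(2z)+F_3(z)+1.\label{eq:c3}
\end{align}

By Lusin's theorem, there is a compact set $K\subset\Omega$ of positive measure on which each of the countably many functions $z\mapsto c(g,z+n)$, with $g\in G$ and $n\in\Z$, is continuous. By the ergodic theorem, there are $z_0\in\Omega$ and $e\in\Z/2\Z$ such that
\[
A_0=\{n\in\N:z_0+n\in K,\ \rho(n,z_0)=e\}
\]
has positive upper density. Choose positive integers $N_r$ with $N_{r+1}>N_r+2r$ and $N_r\to z_0$ in $\Z_5$. The set
\[
A=\bigcup_{r\in\N}\bigl(N_r+(A_0\cap[1,r])\bigr)
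\]
has positive upper Banach density.

For $h\in\Z$, consider the closed set $K_h=\{z\in K\cap(K-h):\rho(h,z)=0\}$. If $x$ and $x+h$ lie in $A$ and $x$ is large, then they lie in the same block, so $x=N_r+n$ with $n,n+h\in A_0$. By~\eqref{eq:c1}, $z_0+n\in K_h$. Hence every $5$-adic limit of such integers $x$ tending to infinity lies in $K_h$.

Now suppose that $A-t$ contains~\eqref{eq:long}. Then $b_n\to\infty$, and we may assume that $b_n\to\beta$ in $\Z_5$. Fix $b=b_{i_0}$, and let $i_m,\dots,i_1$ tend to infinity in turn. We obtain
\[
t+m\beta\in K_{\ell b}\qquad(1\le m\le3,\ 0\le\ell\le4).
\]
In particular $\beta\in\Omega$, and the points $m\beta+\ell b$ lie in the compact set $K-t$, on which $\rho(t,\cdot)$, $F_2$ and $F_3$ are continuous. Expand $\rho(t+\ell b,m\beta)$ in two ways by~\eqref{eq:c1} and use $\rho(\ell b,t+m\beta)=0$. Writing $P_n=\rho(t,n\beta)$, we find that
\[
\rho(\ell b,m\beta)=\rho(t,m\beta)+\rho(t,m\beta+\ell b)\longrightarrow P_m+P_{m+\ell}
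\]
as $i_0\to\infty$. Apply~\eqref{eq:c2} at $z=\beta$, first with $(q,n)=(2,2b)$ and then with $(q,n)=(3,b)$. In the limit,
\begin{align*}
F_2(3\beta)+F_2(\beta)&=(P_1+P_3)+(P_2+P_6),\\
F_3(2\beta)+F_3(\beta)&=(P_1+P_2)+(P_3+P_6).
\end{align*}
The two right-hand sides are equal, which contradicts~\eqref{eq:c3}.\qed

\end{document}
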